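\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Point defects in the Landau-de Gennes theory of biaxial nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order parameter space of a biaxial nematic has trivial second homotopy group, and energy minimizers in one-constant models have no point defects. We show that this regularity fails for general elastic constants. Extending an idea of Feng and Hong, we write every positive biaxial elastic energy as a coercive polynomial sum of squares in the $Q$-tensor. A second sum of squares gives an explicit minimizer with a topologically trivial point defect. In two natural families of energies we find the exact range in which it minimizes. Finally, we prove that for an open set of all fifteen elastic constants, and an open set of boundary values, every minimizer has a point defect.
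\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal is uniaxial if its molecules single out one axis, and biaxial if they single out three. The biaxial phase was predicted by Freiser \cite{Fre} in 1970 and observed by Yu and Saupe \cite{YS} in 1980. The Landau-de Gennes theory describes both phases by tensors in the space $S_0$ of symmetric, traceless $3\times3$ matrices.

Fix distinct numbers $q_1,q_2,q_3$ with sum zero and put $D=\diag(q_1,q_2,q_3)$. The ground states of a biaxial nematic form the manifold
\[
S_*:=\{RDR^T:\ R=(n_1,n_2,n_3)\in SO(3)\}.
\]
It is the zero set of a sextic bulk density such as $(\tr Q^2-\tr D^2)^2+(\tr Q^3-\tr D^3)^2$. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. The distortion of $Q\in W^{1,2}(\Omega;S_*)$ is measured by
\begin{equation}\label{K}
K_{ij}:=\big((n_i\cdot\na)n_l\big)\cdot n_m,\qquad (j,l,m)\text{ a cyclic permutation of }(1,2,3).
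\end{equation}
Thus $K_{ij}$ is the rate at which the frame turns about $n_j$ as one moves along $n_i$. The general quadratic density that does not depend on the signs of the $n_i$ is
\begin{equation}\label{W}
W(K)=\sum_{i,j}a_{ij}K_{ij}^2+2\sum_{i<j}\big(b_{ij}K_{ii}K_{jj}+c_{ij}K_{ij}K_{ji}\big).
\end{equation}
This is the fifteen-constant theory of Saupe \cite{Sa} and Govers-Vertogen \cite{GV}, the biaxial counterpart of the Oseen-Frank theory. We always assume that $W$ is positive definite. A map $Q\in W^{1,2}(\Omega;S_*)$ is a \emph{$W$-minimizer} if it minimizes $\int_\Omega W(K)\,dx$ among such maps with the same trace.

The manifold $S_*$ is a finite quotient of $S^3$, so $\pi_2(S_*)=0$. The homotopy classification of defects therefore lists no point defects for biaxial nematics \cite{To,Me}, and the known regularity results agree with it. For $W=|K|^2$, minimizers lift locally to minimizing harmonic maps into $S^3$, which are smooth by Schoen-Uhlenbeck \cite{SU}. Recently, Fu, Wang, Wang and Zhang \cite{FWWZ} established the absence of point defects in a biaxial Landau-de Gennes model whose limit is a minimizing harmonic map into $S_*$, with $(q_1,q_2,q_3)=(r_*,-r_*,0)$. For general $W$ one has the partial regularity theorem of Luckhaus \cite{Lu}, which allows point singularities. This leaves a basic question, to which we know no earlier answer:
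\begin{quote}
\emph{Are energy minimizing biaxial nematics free of point defects for all elastic constants?}
\end{quote}
We prove that they are not.

Our starting point is an idea of Feng and Hong \cite{FH}; see also Golovaty-Novack-Sternberg \cite{GNS}. A uniaxial ground state satisfies a quadratic equation. Feng and Hong used this equation to exchange the indefinite cubic elastic term for a quartic square. The resulting density is unchanged on ground states, and equals a positive multiple of $|\na Q|^2$ plus a sum of squares on all of $S_0$. Biaxial ground states satisfy the cubic equation $\prod_i(Q-q_iI)=0$ instead. Hence the polynomials
\begin{equation}\label{P}
P_i(Q):=\prod_{j\ne i}\frac{Q-q_jI}{q_i-q_j}
\end{equation}
reduce to $n_i\otimes n_i$ on $S_*$. The four-constant Landau-de Gennes density, whose restriction to $S_*$ was studied by Mucci and Nicolodi \cite{MN}, reaches only a small part of the family \eqref{W}. With \eqref{P} we reach all of it.

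\begin{theorem}\label{T1}
Let $W$ be a positive definite form \eqref{W}.

\textup{(i)} There is an $O(3)$-invariant polynomial density
\begin{equation}\label{fE}
f_E(Q,\na Q)=\alpha|\na Q|^2+V(Q,\na Q),\qquad\alpha>0,
\end{equation}
which equals $W(K)$ on $S_*$-valued maps. Here $V$ is a sum of squares of expressions linear in $\na Q$.

\textup{(ii)} Let $f_E$ be any density \eqref{fE} that equals $W(K)$ on $S_*$-valued maps, where $V$ is a nonnegative quadratic form in $\na Q$ with coefficients continuous in $Q$. Let $f_B\ge0$ be continuous with zero set $S_*$, and let $Q_0\in W^{1,2}(\Omega;S_*)$. For each $L>0$ the energy
\[
E_L(Q)=\int_\Omega\Big(f_E(Q,\na Q)+\frac1Lf_B(Q)\Big)dx
\]
has a minimizer $Q_L$ in $W^{1,2}_{Q_0}(\Omega;S_0)$. Every sequence $L\to0$ has a subsequence along which $Q_L$ converges strongly in $W^{1,2}$ to a $W$-minimizer.
\end{theorem}

Write $r=|x|$ and $\omega=x/|x|$, and define
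\begin{equation}\label{H}
H(x):=2\,\omega\otimes\omega-I\in SO(3),\qquad Q_*(x):=H(x)DH(x).
\end{equation}
The map $Q_*$ is nonconstant and homogeneous of degree zero, so it has a point defect at the origin. The frame $H$ is the image of the equator map into $S^3$, which does not minimize the Dirichlet energy. Gastel \cite{Ga} used it to construct a singular weak solution in Cosserat elasticity. We show that unequal constants can make it a minimizer.

\begin{theorem}\label{T2}
Assume that $0\in\Omega$ and $a_{ij}=a_{ji}$. Let $M$ be the symmetric matrix with
\[
M_{ii}=a_{ii},\qquad M_{ij}=b_{ij}+c_{ij}-a_{ij}\quad(i<j).
\]

\textup{(i)} If $M$ is positive semidefinite, then $Q_*$ is a $W$-minimizer. If $M$ is positive definite, it is the only one with its trace.

\textup{(ii)} If $\sum_{i,j}M_{ij}<0$, then a smooth map with the same trace has smaller energy than $Q_*$.
\end{theorem}

The proof completes squares in the moving frame, as in \cite[Section 3]{FH}. It then removes a null Lagrangian, as Lin \cite{Li} did for the uniaxial hedgehog.

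The criterion is sharp in the families below. In the last one we use the three-constant density
\[
f_0(\na P)=\frac{L_1}2|\na P|^2+\frac{L_2}2\,\p_jP_{ij}\,\p_kP_{ik}+\frac{L_3}2\,\p_jP_{ik}\,\p_kP_{ij}.
\]
It is positive definite on gradients of $S_0$-valued maps \cite{LMT} when
\begin{equation}\label{Longa}
L_1+L_3>0,\qquad 2L_1-L_3>0,\qquad L_1+\tfrac53L_2+\tfrac16L_3>0.
\end{equation}

\begin{cor}\label{C1}
Let $0\in\Omega$.

\textup{(i)} For $W_\kappa:=|K|^2+\kappa(\tr K)^2$ with $\kappa>-\frac13$, the map $Q_*$ is a minimizer if and only if $\kappa\ge\frac13$.

\textup{(ii)} For $k_1,k_2,k_3>0$ and
\[
W=\sum_{i=1}^3\big(k_1(\dv n_i)^2+k_2(n_i\cdot\curl n_i)^2+k_3|n_i\times\curl n_i|^2\big),
\]
the map $Q_*$ is a minimizer if and only if $2k_2\ge2k_1+k_3$.

\textup{(iii)} Assume \eqref{Longa} and take the quartic density $f_E=\sum_if_0(\na P_i^\circ(Q))$, where $^\circ$ denotes the traceless part. Let $Q_L$ minimize $E_L$ with boundary value $Q_*$. If $L_2+L_3<-\frac23L_1$, then $Q_L\to Q_*$ in $W^{1,2}$ as $L\to0$. If $L_2+L_3>-\frac23L_1$, no subsequence converges to $Q_*$.
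\end{cor}

For instance, $(L_1,L_2,L_3)=(10,-3,-5)$ satisfies \eqref{Longa} and $L_2+L_3<-\frac23L_1$.

Theorem \ref{T2} imposes three relations on the constants and uses one special boundary value. Since no degree protects the defect, a small perturbation might remove it. Our main result shows that it survives. We put $\|W\|=\max_{|K|=1}|W(K)|$.

\begin{theorem}\label{T3}
For each $\kappa>\frac13$ there are $\delta,C>0$ with the following property. Let $W$ be any form \eqref{W} with $\|W-W_\kappa\|\le\delta$, and let $g:\p B_1\to S_*$ satisfy $\|g-Q_*\|_{C^1(\p B_1)}\le\delta$. Then every $W$-minimizer $Q$ in $B_1$ with trace $g$ is discontinuous at a point $x_*\in B_{1/2}$. Moreover, $Q$ is smooth in $B_{3/4}\setminus\{x_*\}$ and satisfies $|\na Q(x)|\le C/|x-x_*|$ there.
\end{theorem}

By Theorem \ref{T1}, for these constants and boundary values every limit of Landau-de Gennes minimizers has a point defect.

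Hardt and Lin \cite{HL} proved the stability of the singularity of $x/|x|$ for minimizing harmonic maps into $S^2$. There the degree forces a singularity to exist, and a monotonicity formula is available. We have neither tool. Instead we show that the sum of squares in Theorem \ref{T2} stays small, after scaling, on a nested sequence of balls. The blow-up argument follows the scheme of Allard-Almgren \cite{AA} and rests on an explicit description of the Jacobi fields of $Q_*$.

\begin{remark}
The thresholds in Corollary \ref{C1} concern the defect $Q_*$. We do not decide whether other point defects occur below them. We also make no claim that a particular material has constants in the singular range.
\end{remark}

Theorem \ref{T1} is proved in Section 2, Theorem \ref{T2} and Corollary \ref{C1} in Section 3, and Theorem \ref{T3} in Section 4.

\section{The polynomial representation and proof of Theorem 1}

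The frame $(n_1,n_2,n_3)$ is locally a smooth function of $Q\in S_*$. Pointwise identities involving it and its first derivatives therefore make sense almost everywhere for $W^{1,2}$ maps.

\begin{lemma}\label{L21}
There are scalars $Z_{ii}$ and vectors $Z_{ij}$, $i\ne j$, polynomial in $Q\in S_0$ and linear in $\na Q$, such that for $S_*$-valued maps
\[
Z_{ii}=K_{ii},\qquad Z_{ij}=K_{ij}n_k\quad\text{if }\{i,j,k\}=\{1,2,3\}.
\]
Under $O(3)$ the $Z_{ii}$ transform as pseudoscalars and the $Z_{ij}$ as vectors.
\end{lemma}

\begin{proof}
Let $(j,l,m)$ be cyclic. Differentiating $Q=\sum_iq_in_i\otimes n_i$ gives
\begin{equation}\label{dQ}
n_l\cdot\big((n_i\cdot\na)Q\big)n_m=(q_l-q_m)K_{ij}.
\end{equation}
For $Q\in S_0$ define
\[
T^{ij}_{abc}=\frac1{q_l-q_m}\sum_{k}P_i(Q)_{ak}\big(P_l(Q)\,\p_kQ\,P_m(Q)\big)_{bc}.
\]
On $S_*$ we have $T^{ij}=K_{ij}\,n_i\otimes n_l\otimes n_m$ by \eqref{dQ}. It suffices to take $Z_{jj}=\sum_{a,b,c}\epsilon_{abc}T^{jj}_{abc}$ and, for $i\ne j$, $(Z_{ij})_c=\sum_a(T^{ij}_{aac}+T^{ij}_{aca})$.
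\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By \eqref{dQ}, on $S_*$ the quantity $|\na Q|^2$ is a linear combination of the $K_{ij}^2$. For small $\alpha>0$, the form $W-\alpha|\na Q|^2$ is thus positive definite and of type \eqref{W}, with coefficients $\tilde a_{ij},b_{ij},c_{ij}$. Set
\begin{align*}
V={}&\sum_i\tilde a_{ii}Z_{ii}^2+2\sum_{i<j}b_{ij}Z_{ii}Z_{jj}\\
&+\sum_{i<j}\big(\tilde a_{ij}|Z_{ij}|^2+2c_{ij}Z_{ij}\cdot Z_{ji}+\tilde a_{ji}|Z_{ji}|^2\big).
\end{align*}
The first line and each bracket in the second are positive definite forms in the $Z$'s, so they are sums of squares. Lemma \ref{L21} gives the invariance and the identity $f_E=W$ on $S_*$.

(ii) We argue as in \cite[Theorem 1]{FH}. The integral of $V$ is weakly lower semicontinuous in $W^{1,2}$, because $V$ is continuous, nonnegative and convex in $\na Q$. Hence $Q_L$ exists. For every $\tilde Q\in W^{1,2}_{Q_0}(\Omega;S_*)$ we have $E_L(Q_L)\le\int f_E(\tilde Q,\na\tilde Q)$. A subsequence therefore converges weakly to a map $Q$ with $f_B(Q)=0$, and
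\[
\int f_E(Q,\na Q)\le\liminf E_L(Q_L)\le\limsup E_L(Q_L)\le\int f_E(\tilde Q,\na\tilde Q).
\]
So $Q$ is a $W$-minimizer. Take $\tilde Q=Q$. Both terms in \eqref{fE} are lower semicontinuous, so $\int|\na Q_L|^2\to\int|\na Q|^2$ and the convergence is strong.
\end{proof}

\section{A sum of squares and proof of Theorem 2}

For $\xi\in\R^3$ let $[\xi]$ be the matrix of $y\mapsto\xi\times y$. Since the $q_i$ are distinct, a map $Q\in W^{1,2}(\Omega;S_*)$ determines vectors $\Gamma_k\in L^2$ by
\[
\p_kQ=[\Gamma_k]Q-Q[\Gamma_k].
\]
Equivalently, $\p_kR=[\Gamma_k]R$ for a local frame $R$. Let $\Gamma$ be the matrix with rows $\Gamma_k$, and put $\Sigma=\sym\Gamma$. Then $K=R^T\Gamma R$. In particular, $K$ is skew exactly when $\Sigma=0$. We also have
\begin{equation}\label{MC}
\p_k\Gamma_l-\p_l\Gamma_k=\Gamma_k\times\Gamma_l
\end{equation}
in the sense of distributions. Indeed, $\Gamma$ is the pull-back of a smooth one-form on $S_*$, and pull-back by a $W^{1,2}$ map commutes with the exterior derivative on one-forms. To see the latter, extend the form to $S_0$ and mollify the map.

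\begin{lemma}\label{L31}
For cyclic $(i,j,l)$,
\begin{gather*}
\dv n_i=K_{jl}-K_{lj},\qquad n_i\cdot\curl n_i=-K_{jj}-K_{ll},\qquad|n_i\times\curl n_i|^2=K_{ij}^2+K_{il}^2,\\
N_i:=(\dv n_i)^2-\tr\big((\na n_i)^2\big)=2(K_{jj}K_{ll}-K_{jl}K_{lj}).
\end{gather*}
With $P=P_i(Q)$ and summation over $a,b,c$,
\begin{equation}\label{null}
N_i=\p_bP_{ab}\,\p_cP_{ac}-\p_cP_{ab}\,\p_bP_{ac}=\p_b\big(P_{ab}\p_cP_{ac}-P_{ac}\p_cP_{ab}\big).
\end{equation}
In particular, $\int_\Omega N_i$ depends only on the trace of $Q$.
\end{lemma}

\begin{proof}
The first four identities follow from $(n_a\cdot\na)n_i=K_{al}n_j-K_{aj}n_l$. For $P=n\otimes n$ with $|n|=1$,
\begin{equation}\label{PP}
\begin{gathered}
|\na P|^2=2|\na n|^2,\qquad \p_bP_{ab}\p_cP_{ac}=(\dv n)^2+|n\times\curl n|^2,\\
\p_cP_{ab}\p_bP_{ac}=\tr\big((\na n)^2\big)+|n\times\curl n|^2.
\end{gathered}
\end{equation}
This gives the first equality in \eqref{null}. The second equality and the last assertion hold for all matrix fields $P\in W^{1,2}$, by approximation.
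\end{proof}

For $a\in\R^3$ and $O\in SO(3)$ put
\[
Q_{a,O}(x)=H(x-a)\,ODO^T\,H(x-a),
\]
and let $\mathcal M$ be the family of these maps. Since $\p_kH\,H^T=[2\omega\times\p_k\omega]$, the map $Q_{a,O}$ has
\begin{equation}\label{v}
\Gamma_k=v\times e_k,\qquad v=\frac{2(x-a)}{|x-a|^2}.
\end{equation}
Thus $\Sigma=0$ on $\mathcal M$. The converse also holds.

\begin{lemma}\label{L32}
Let $B$ be a ball and $Q\in W^{1,2}_{loc}(B;S_*)$. If $\Sigma=0$, then $Q$ is constant or belongs to $\mathcal M$.
\end{lemma}

\begin{proof}
Write $\Gamma_k=v\times e_k$ with $v\in L^2_{loc}$. Contracting \eqref{MC} with $\frac12\epsilon_{klm}$ gives $\delta_{jm}\dv v-\p_jv_m=v_jv_m$. Its trace is $2\dv v=|v|^2$. Therefore
\[
\p_jv=\tfrac12|v|^2e_j-v_jv .
\]
So $v\in W^{1,1}_{loc}$, and $v$ solves this ordinary differential equation on almost every segment parallel to $e_j$. On such a segment either $v\equiv0$, or $v$ never vanishes and $\p_j(v/|v|^2)=\frac12e_j$.

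It follows that $x-2v/|v|^2$, read as $\infty$ where $v=0$, is constant on almost every coordinate segment. Hence it is constant almost everywhere. If the constant is $\infty$, then $Q$ is constant. If it is $a\in\R^3$, then \eqref{v} holds, and $H(x-a)QH(x-a)$ has zero gradient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $a_{ij}=a_{ji}$, comparing coefficients gives
\begin{equation}\label{SOS}
W(K)=e(K)+2\sum_{i<j}(a_{ij}-c_{ij})(K_{ii}K_{jj}-K_{ij}K_{ji}),
\end{equation}
where
\[
e(K)=\sum_{i<j}a_{ij}(K_{ij}+K_{ji})^2+\sum_{i,j}M_{ij}K_{ii}K_{jj}.
\]
By Lemma \ref{L31}, the integral of the last sum in \eqref{SOS} is determined by the trace. The form $e$ depends only on $\sym K$, so it vanishes for $Q_*$. Hence every $Q$ with the same trace as $Q_*$ satisfies
\begin{equation}\label{diff}
\int_\Omega W(K(Q))-\int_\Omega W(K(Q_*))=\int_\Omega e(K(Q)).
\end{equation}

(i) We have $a_{ij}>0$ because $W$ is positive definite. If $M\ge0$, then $e\ge0$ and $Q_*$ is a minimizer. If $M>0$, any minimizer $Q$ with this trace has $\Sigma=0$. Extend $Q$ by $Q_*$ to a ball containing $\overline\Omega$. By Lemma \ref{L32} the extension belongs to $\mathcal M$. It agrees with $Q_*$ on an open set, so it equals $Q_*$.

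(ii) Identify $\R^3$ with the imaginary quaternions. A field $p$ of unit quaternions defines the rotations $y\mapsto py\bar p$, with $\Gamma_k=2(\p_kp)\bar p$. The field $p=\omega$ defines $H$. Choose $\zeta\in C_0^\infty(\Omega)$ equal to $1$ on a ball $B_\rho$, and put
\[
p_\varepsilon=\frac{\varepsilon\zeta+x}{|\varepsilon\zeta+x|}.
\]
The corresponding tensor is smooth and equals $Q_*$ near $\p\Omega$. In $B_\rho$,
\[
\Gamma_k=\frac{2(\varepsilon e_k+x\times e_k)}{\varepsilon^2+r^2},\qquad \sym K=\frac{2\varepsilon}{\varepsilon^2+r^2}\,I,
\]
while $\Sigma=O(\varepsilon)$ outside $B_\rho$. Since $\int_{\R^3}(1+r^2)^{-2}dx=\pi^2$, the right side of \eqref{diff} equals
\[
4\pi^2\varepsilon\sum_{i,j}M_{ij}+O(\varepsilon^2).
\]
This is negative for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In each case $(1,1,1)$ is an eigenvector of $M$ and the other two eigenvalues are positive. Theorem \ref{T2} then decides every case by the sign of the eigenvalue of $(1,1,1)$.

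(i) Here $M_{ii}=1+\kappa$ and $M_{ij}=\kappa-1$. The eigenvalues are $3\kappa-1,2,2$.

(ii) By Lemma \ref{L31}, $a_{ii}=2k_2$, and for $i<j$ we have $a_{ij}=a_{ji}=k_1+k_3$, $b_{ij}=k_2$ and $c_{ij}=-k_1$. The eigenvalues of $M$ are $2(2k_2-2k_1-k_3)$ and, twice, $k_2+2k_1+k_3$.

(iii) Lagrange interpolation gives $Q=\sum_iq_iP_i^\circ(Q)$ on all of $S_0$. By \eqref{Longa}, $f_E\ge\alpha|\na Q|^2$ for some $\alpha>0$, so Theorem \ref{T1}(ii) applies. By \eqref{PP}, on $S_*$ the density $f_E$ differs by a multiple of $\sum_iN_i$ from the density in (ii) with
\[
k_2=L_1,\qquad k_1=k_3=L_1+\tfrac12(L_2+L_3).
\]
These constants are positive by \eqref{Longa}, and adding $N_i$ does not change $M$. Finally, $2k_2-2k_1-k_3=-L_1-\frac32(L_2+L_3)$. Theorems \ref{T1} and \ref{T2} now give both assertions.
\end{proof}

\section{Proof of Theorem 3}

Fix $\kappa>\frac13$. For $W_\kappa$, the identity \eqref{SOS} reads
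\begin{equation}\label{ek}
W_\kappa=e(\Sigma)+\sum_iN_i,\qquad e(\Sigma)=2|\Sigma|^2+(\kappa-1)(\tr\Sigma)^2.
\end{equation}
The form $e$ is positive definite on symmetric matrices. Define the excess
\[
\mathcal E(Q;U)=\int_Ue(\Sigma)\,dx.
\]
If $Q$ is a $W$-minimizer in a ball $B$ and $\tilde Q$ has the same trace, then \eqref{ek} gives
\begin{equation}\label{comp}
\mathcal E(Q;B)\le\mathcal E(\tilde Q;B)+C\|W-W_\kappa\|\int_B\big(|\na Q|^2+|\na\tilde Q|^2\big).
\end{equation}

For a vector field $\phi$ write $\phi\star Q=e^{[\phi]}Qe^{-[\phi]}$. For $|\phi|\le1$,
\begin{equation}\label{exp}
\Gamma_k(\phi\star Q)=\Gamma_k(Q)+\p_k\phi+\phi\times\Gamma_k(Q)+O\big(|\phi||\na\phi|+|\phi|^2|\Gamma(Q)|\big).
\end{equation}
By \eqref{v}, the linearization of $\Sigma$ at $Q_{0,O}$ is therefore
\[
\mathcal D\theta=\sym\na\theta+\frac2r\sym(\theta\otimes\omega)-\frac2r(\theta\cdot\omega)I .
\]
We call $\theta$ a \emph{Jacobi field} if it solves the Euler-Lagrange system of $\int e(\mathcal D\theta)\,dx$ away from the origin. The principal part of this system is a multiple of $\Delta+\kappa\na\dv$, so it is strongly elliptic. Varying $O$ and $a$ in $Q_{a,O}$ at $a=0$ produces the fields
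\[
\mathcal T=\{Hb+r^{-1}\omega\times a:\ a,b\in\R^3\}.
\]

\begin{lemma}\label{L41}
\textup{(i)} On any annulus centred at $0$, the kernel of $\mathcal D$ in $W^{1,2}$ is $\mathcal T$.

\textup{(ii)} Let $\theta$ be a smooth Jacobi field in $B_{1/2}\setminus\{0\}$ with $\mathcal D\theta\in L^2(B_{1/2})$. There are $C,\gamma>0$ such that for each $\rho<\frac14$ some $\xi_\rho\in\mathcal T$ satisfies
\[
\|(\theta-\xi_\rho)(\rho\,\cdot)\|_{W^{1,2}(S^2)}\le C\rho^\gamma .
\]
\end{lemma}

\begin{proof}
Put $t=\log r$ and $\p=\p/\p t$, and let $\na_S$ be the derivative on $S^2$. For $\theta=F\omega+T$ with $T$ tangential, the radial, mixed and tangential blocks of $r\mathcal D\theta$ are
\[
\p F,\qquad\tfrac12(\p T+T+\na_SF),\qquad\sym\na_ST-F\,\mathrm{Id}.
\]
Expand $\theta$ in vector spherical harmonics
\[
f(t)\,Y\omega+g(t)\,\na_SY+h(t)\,\omega\times\na_SY,
\]
where $-\Delta_SY=\Lambda Y$, $\Lambda=\ell(\ell+1)$ and $\|Y\|_{L^2}=1$. For $\ell=0$ the terms $g,h$ are absent. Different harmonics decouple. For one of them, $\int_{S^2}|\na_S^2Y|^2=\Lambda(\Lambda-1)$ gives
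\begin{equation}\label{mode}
\begin{aligned}
r^2\int_{S^2}|\mathcal D\theta|^2={}&(\p f)^2+\frac\Lambda2(\p g+g+f)^2+\frac\Lambda2(\p h+h)^2\\
&+2\Big(f+\frac\Lambda2g\Big)^2+\frac{\Lambda(\Lambda-2)}2(g^2+h^2).
\end{aligned}
\end{equation}
Moreover $r\tr\mathcal D\theta=uY$, where
\[
u=(\p-2)f-\Lambda g.
\]
The right side of \eqref{mode} vanishes for a nonzero mode only if $\ell=1$, $f=-g$ is constant and $h$ is a multiple of $e^{-t}$. These modes span $\mathcal T$, which proves (i).

For (ii), note that $r^{-2}dx=e^t\,dt\,d\omega$, and that the adjoint of $\p$ for the weight $e^t$ is $-\p-1$. Put $J=\p(\p+1)-\Lambda+2$. By \eqref{ek} and \eqref{mode}, the Jacobi system is
\begin{equation}\label{Jac}
Jf+\kappa(\p+3)u=0,\qquad Jg+\kappa u=0,\qquad Jh=0.
\end{equation}
Hence $Ju=(\p-2)Jf-\Lambda Jg=-\kappa\big(\p(\p+1)-\Lambda-6\big)u$. That is,
\begin{equation}\label{u}
\p(\p+1)u=(\Lambda+\mu)u,\qquad\mu=\frac{6\kappa-2}{1+\kappa}>0.
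\end{equation}
One characteristic exponent of \eqref{u} is less than $-1$. It is excluded because $u^2e^t$ is integrable at $-\infty$. The other is at least $\gamma_0$, the positive root of $\gamma_0(\gamma_0+1)=\mu$.

The function $U=r\tr\mathcal D\theta$ is smooth on $\{r=\frac14\}$, and each of its modes is a pure power of $r$. By orthogonality, $U$ and all its derivatives in $t$ are $O(r^{\gamma_0})$ in every Sobolev norm on $S^2$.

Put $c=(1+\kappa)/8$ and
\[
\theta_0=\theta+c\,(r\na U+3U\omega).
\]
Then $\theta-\theta_0=O(r^{\gamma_0})$ in $W^{1,2}(S^2)$, and $\mathcal D\theta_0\in L^2(B_{1/4})$. The coefficients of $\theta_0$ are $f_0=f+c(\p+3)u$, $g_0=g+cu$ and $h$. From \eqref{Jac} and \eqref{u} we obtain
\begin{equation}\label{zero}
Jf_0=Jg_0=Jh=0,\qquad(\p-2)f_0=\Lambda g_0 .
\end{equation}
We consider three cases.

If $\ell=0$, then $\p f_0=2f_0$. So $0=Jf_0=8f_0$.

If $\ell\ge2$, one exponent of $J$ is greater than $1$ and the other is less than $-2$. The last line of \eqref{mode} is positive definite in $(f,g,h)$, so the negative exponent does not occur. These modes sum to $O(r)$ in $W^{1,2}(S^2)$.

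If $\ell=1$, the exponents are $0$ and $-1$. Since $(\p f_0)^2e^t$ is integrable, $f_0$ is constant. Then $g_0=-f_0$ by \eqref{zero}.

Altogether, for some $a,b,d\in\R^3$,
\[
\theta=Hb+\omega\times(d+r^{-1}a)+O(r^\gamma)\quad\text{in }W^{1,2}(S^2),\qquad\gamma=\min\{\gamma_0,1\}.
\]
On the sphere $r=\rho$, the leading terms coincide with $\xi_\rho=Hb+r^{-1}\omega\times(a+\rho d)\in\mathcal T$.
\end{proof}

We use the standard small-energy regularity theorem in the following form. The H\"older estimate is due to Luckhaus \cite{Lu}, see also \cite{HKL}, and the higher estimates follow from elliptic theory.

\smallskip
\noindent\textbf{(R)} \emph{For $W$ in a compact set of positive definite forms \eqref{W}, there are $\varepsilon_0,C_k>0$ with the following property. A $W$-minimizer in $B_r$ with $\int_{B_r}|\na Q|^2\le\varepsilon_0r$ is smooth in $B_{r/2}$, and $r^k|\na^kQ|\le C_k$ there.}

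\begin{lemma}\label{L42}
Let $W_j\to W_\kappa$, and let $Q_j$ be $W_j$-minimizers in $B_1$ with $\mathcal E(Q_j;B_1)\to0$. A subsequence converges in $L^2(B_1)$ and in $W^{1,2}_{loc}(B_1)$ to a map which is constant or belongs to $\mathcal M$. The convergence is locally smooth away from the singular point of the limit.
\end{lemma}

\begin{proof}
By \eqref{null}, $\sum_iN_i=\dv X$, where $X$ is linear in $\na Q$ with coefficients polynomial in $Q$. For $\zeta\in C_0^\infty(B_1)$, \eqref{ek} gives
\begin{equation}\label{cac}
\int\zeta^2W_\kappa(\Gamma)=\int\zeta^2e(\Sigma)-2\int\zeta\,\na\zeta\cdot X .
\end{equation}
Hence $Q_j$ is bounded in $W^{1,2}_{loc}$. Along a subsequence it converges weakly and almost everywhere, and both $\Gamma$ and $X$ converge weakly in $L^2_{loc}$. The limit has $\Sigma=0$, so Lemma \ref{L32} applies to it.

The right side of \eqref{cac} for $Q_j$ converges to the corresponding quantity for the limit. Since $W_\kappa$ is positive definite, $\Gamma$ converges strongly in $L^2_{loc}$, and so does $\na Q$. Now apply (R) on small balls where the limit is smooth.
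\end{proof}

The constant maps into $S_*$, together with the maps $Q_{a,O}$ with $|a|\ge\frac14$, form a compact subset of $L^2(B_1)$. By \eqref{v}, it is disjoint from the compact set $\{Q_{0,O}:O\in SO(3)\}$. Fix $\varepsilon_1>0$ smaller than the distance between these two sets. Given $\eta>0$, call a ball $B_\rho(a)$ \emph{marked} for $Q$ if
\[
\mathcal E(Q;B_\rho(a))\le\eta\rho\qquad\text{and}\qquad\min_O\|Q-Q_{a,O}\|_{L^2(B_\rho(a))}\le\varepsilon_1\rho^{3/2}.
\]
Put $C_0=2\sup_{x,O}|x||\na Q_{0,O}(x)|$.

\begin{lemma}\label{L43}
There is $\eta>0$ with the following property. Let $\|W-W_\kappa\|\le\eta^2$, and let $Q$ be a $W$-minimizer in $B_1$ for which $B_1$ is marked. Then there is a marked ball $B_\rho(a)$ with $|a|<\frac14$ and $\rho<\frac14$. Moreover, $Q$ is smooth and $|\na Q|\le C_0/|x-a|$ on $\overline B_{3/4}\setminus B_{\rho/2}(a)$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $\eta_j\to0$, with forms $W_j$ and minimizers $Q_j$. By Lemma \ref{L42} and the choice of $\varepsilon_1$, a subsequence converges to some $Q_{a,O}$ with $|a|<\frac14$. For each fixed $\rho<\frac14$ and large $j$, all conclusions then hold on $B_\rho(a)$, except possibly the bound on the excess. It remains to find $\rho$ such that
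\begin{equation}\label{goal}
\mathcal E(Q_j;B_\rho(a))\le\eta_j\rho\quad\text{for large }j.
\end{equation}
We translate so that $a=0$. The maps $Q_j$ are then defined on $B_{3/4}$.

\emph{Step 1: comparison with a member of $\mathcal M$.} Let $A=B_{1/2}\setminus B_{1/4}$. Choose $Q_j^0=Q_{a_j,O_j}$ closest to $Q_j$ in $L^2(A)$, among parameters in a small closed neighbourhood of $(0,O)$. Then $(a_j,O_j)\to(0,O)$. On compact subsets of $B_{3/4}\setminus\{0\}$ we can write $Q_j=\phi_j\star Q^0_j$, where $\phi_j\to0$ smoothly.

Fix an annulus $A'=B_{1/2}\setminus B_s$ with $s<\frac14$. Since $\Sigma(Q_j^0)=0$, \eqref{exp} gives
\begin{equation}\label{lin}
\Sigma(Q_j)=\mathcal D\phi_j+o(1)\big(|\phi_j|+|\na\phi_j|\big)\quad\text{uniformly on }A'.
\end{equation}
By Korn's second inequality,
\begin{equation}\label{korn}
\|\phi_j\|_{W^{1,2}(A')}\le C_s\big(\eta_j^{1/2}+\|\phi_j\|_{L^2(A')}\big).
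\end{equation}

We claim that $\|\phi_j\|_{L^2(A')}=O(\eta_j^{1/2})$. Otherwise, by \eqref{lin} and \eqref{korn}, a subsequence of $\phi_j/\|\phi_j\|_{L^2(A')}$ converges in $L^2(A')$ to a nonzero $\phi$ with $\mathcal D\phi=0$. By Lemma \ref{L41}(i), $\phi\in\mathcal T$. On the other hand, $Q_j-Q_j^0$ is orthogonal in $L^2(A)$ to the tangent space of $\mathcal M$ at $Q_j^0$. In the limit,
\[
\int_A\big([\phi]Q_{0,O}-Q_{0,O}[\phi]\big):\big([\xi]Q_{0,O}-Q_{0,O}[\xi]\big)=0\qquad\text{for all }\xi\in\mathcal T.
\]
Taking $\xi=\phi$ gives $\phi=0$ on $A$, and hence on $A'$. This contradiction proves the claim.

\emph{Step 2: the limit is a Jacobi field.} The map $Q_j$ solves the Euler-Lagrange system of $W_j$, and $Q_j^0$ solves that of $W_\kappa$. Subtracting the two, we find that $\phi_j$ solves a linear second order system whose right side is $O(\eta_j^2)$ in every $C^k_{loc}$ norm. Its coefficients converge smoothly to those of the linearized $W_\kappa$-system at $Q_{0,O}$.

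This linearized system is the Jacobi system. Indeed, the $N_i$ are null Lagrangians, and $e(\Sigma)$ is quadratic in a quantity that vanishes at $Q_{0,O}$. By Step 1 and interior elliptic estimates, a subsequence of $\eta_j^{-1/2}\phi_j$ converges locally smoothly in $B_{1/2}\setminus\{0\}$ to a Jacobi field $\theta$. By \eqref{lin}, $\int_{B_{1/2}}e(\mathcal D\theta)\le1$.

\emph{Step 3: a competitor.} Fix $\rho<\frac14$ and take $\xi_\rho\in\mathcal T$ from Lemma \ref{L41}(ii). Move the parameters $(a_j,O_j)$ by $\eta_j^{1/2}$ times the parameter direction that generates $\xi_\rho$. We obtain $Q_j^1\in\mathcal M$, whose singular point tends to $0$, such that on $\p B_\rho$
\[
Q_j=\psi_j\star Q_j^1,\qquad\eta_j^{-1/2}\psi_j\to\theta-\xi_\rho\quad\text{in }C^1(\p B_\rho).
\]
Extend $\psi_j$ to $B_\rho$ as $(2r/\rho-1)_+\,\psi_j(\rho\omega)$, and put $\tilde Q_j=\psi_j\star Q_j^1$. Its excess vanishes in $B_{\rho/2}$. By \eqref{exp} and Lemma \ref{L41}(ii),
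\[
\mathcal E(\tilde Q_j;B_\rho)\le C\rho\,\|\psi_j(\rho\,\cdot)\|^2_{W^{1,2}(S^2)}\le\big(C\rho^{1+2\gamma}+o(1)\big)\eta_j,
\]
where $C$ does not depend on $\rho$. Both $Q_j$ and $\tilde Q_j$ are bounded in $W^{1,2}(B_\rho)$, and $\|W_j-W_\kappa\|\le\eta_j^2$. So \eqref{comp} gives
\[
\mathcal E(Q_j;B_\rho)\le\big(C\rho^{1+2\gamma}+o(1)\big)\eta_j .
\]
Choosing $\rho$ with $C\rho^{2\gamma}<1$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\eta$ from Lemma \ref{L43}. We first show that $B_1$ is marked when $\delta$ is small. Let $W_j\to W_\kappa$ and $g_j\to Q_*$ in $C^1(\p B_1)$, and let $Q_j$ be corresponding minimizers. Write $g_j=\psi_j\star Q_*$ and extend $\psi_j$ as in Step 3. This gives competitors that are bounded in $W^{1,2}(B_1)$ and whose excess tends to zero.

Hence $Q_j$ is bounded in $W^{1,2}(B_1)$, and $\mathcal E(Q_j;B_1)\to0$ by \eqref{comp}. Any weak limit has $\Sigma=0$ and trace $Q_*$. It equals $Q_*$ by \eqref{diff} and Theorem \ref{T2}(i). Thus $Q_j\to Q_*$ in $L^2(B_1)$, and $B_1$ is marked for large $j$. We may therefore choose $\delta\le\eta^2$ such that $B_1$ is marked for every minimizer $Q$ in the theorem.

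Minimality and the definition of a marked ball are invariant under translations and dilations. Repeated use of Lemma \ref{L43} gives marked balls $B_{r_k}(a_k)$ with
\[
a_0=0,\qquad r_0=1,\qquad r_{k+1}<\tfrac14r_k,\qquad|a_{k+1}-a_k|<\tfrac14r_k .
\]
Their centres converge to a point $x_*$ with $|x_*-a_k|\le r_k/3$.

The sets $\overline B_{3r_k/4}(a_k)\setminus B_{r_{k+1}/2}(a_{k+1})$ cover $B_{3/4}\setminus\{x_*\}$. On the $k$-th set, $Q$ is smooth and
\[
|\na Q|\le\frac{C_0}{|x-a_{k+1}|}\le\frac{2C_0}{|x-x_*|}.
\]

Finally, suppose that $Q$ were continuous at $x_*$. Then the maps $Q(a_k+r_k\,\cdot)$ would converge in $L^2(B_1)$ to a constant in $S_*$. Each of them lies within $\varepsilon_1$ of some $Q_{0,O}$. This contradicts the choice of $\varepsilon_1$.
\end{proof}

\end{document}
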